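\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\om}{\omega}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\SSS}{S^2\times S^2}
\newcommand{\CCC}{\CP^2\#\overline{\CP^2}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Invariant sections and centralizers of cyclic actions]{Invariant sections and centralizers of Hamiltonian cyclic actions on rational ruled surfaces}
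\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D35; Secondary 57R17, 57S05}

\begin{abstract}
Let a finite cyclic group act on $\SSS$ or $\CCC$ by Hamiltonian diffeomorphisms. Chakravarthy and Pinsonnault showed, under numerical conditions, that the action has one or two toric extensions, and that its centralizer then has the homotopy type of a compact Lie group or of an amalgam of two tori over a circle. We give a short proof which treats both manifolds at once and removes several excluded cases. It rests on a straight-line contraction of a space of symplectic forms and on a pencil of invariant $J$-holomorphic sections found by counting points. No classification of group actions and no deformation theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\om)$ be a symplectic $S^2$-bundle over $S^2$, and let $\Gamma\cong\Z_n$ be a subgroup of its Hamiltonian diffeomorphism group. We are interested in the centralizer $G=\Symp^{\Gamma}(M,\om)$, with the $C^\infty$ topology. Chakravarthy and Pinsonnault~\cite{CP} found the homotopy type of $G$ for several infinite families of actions. The purpose of this paper is to give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

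The proof in~\cite{CP} builds on the memoir~\cite{CPcircle} and has three parts. The toric extensions are counted using the Chen--Wilczy\'nski classification of cyclic actions~\cite{Chen} and Karshon's classification of circle actions. The strata of invariant almost complex structures are shown to be homogeneous by a case analysis of weights and a chain of six fibrations, ending in an equivariant form of Gromov's theorem on polydiscs. Finally, the strata are assembled using their Banach manifold structure, the deformation theory of Hirzebruch surfaces, and a computation of Pontryagin rings. We replace each part by a direct argument. Our inputs are Moser's method, basic non-equivariant facts about $J$-holomorphic spheres, and general homotopy theory.

\section{Overview of the argument}

\subsection{Cyclic actions on Hirzebruch surfaces}
Fix a real number $\Lambda$. For an integer $s$ with $|s|<\Lambda$, let $\pi:W_s\to\CP^1$ be the fiberwise compactification of $\mathcal{O}(s)$, with complex structure $J_s$ and fiber class $F$. The zero section $Z$ has square $s$, and the section at infinity $D$ has square $-s$. We use coordinates $(z,w)$ on $\mathcal{O}(s)$, which become $(1/z,w/z^s)$ near $z=\infty$, and the K\"ahler form
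\[
\om=d\mu\wedge\theta+\Big(\frac{\Lambda+s}{2}-s\mu\Big)\pi^*\sigma,\qquad \mu=\frac{\|w\|^2}{1+\|w\|^2}.
\]
Here $\sigma$ is the round form of area $1$, $\|\cdot\|$ is the standard Hermitian norm, and $\theta$ is its connection form, with $d\theta=-s\,\pi^*\sigma$. The fibers have area $1$, and $Z$ has area $(\Lambda+s)/2$. For even $s$ we assume $\Lambda\geq2$. The parameter $\lambda$ of~\cite{CP} is given by
\[
\Lambda=2\lambda\ \text{ on }\SSS\ (s\text{ even}),\qquad \Lambda=2\lambda-1\ \text{ on }\CCC\ (s\text{ odd}).
\]
Unless $s=0$ and $\Lambda=2$, the class $F$ is the only one with square $0$, Chern number $2$ and area $1$, so symplectomorphisms preserve it.

Let $K_s$ be the group of holomorphic unitary automorphisms of $\mathcal{O}(s)$ covering rotations of $\CP^1$. It is $S^1\times\SO(3)$ for even $s$ and $\mathrm{U}(2)$ for odd $s$, and it contains the torus $T_s$ of maps $(z,w)\mapsto(uz,vw)$. The K\"ahler isometry group $\Iso_s$ is $K_s$ when $s\neq0$. The group $\Iso_0$ is $\SO(3)\times\SO(3)$, extended by the exchange of the factors when $\Lambda=2$.

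We write $\Z_n(a,b;r)$ and $S^1(a,b;r)$ for the actions $h\cdot(z,w)=(h^az,h^bw)$ of $\Z_n\subset S^1$ and of $S^1$ on $W_r$. The isometry $w\mapsto1/w$ identifies the actions $(a,b;r)$ and $(a,-b;-r)$. The toric fixed points are $P\in Z$ and $Q\in D$ over $z=0$, and $R\in D$ and $S\in Z$ over $z=\infty$. Their horizontal and vertical weights are
\begin{equation}\label{eq:weights}
P:(a,b),\qquad Q:(a,-b),\qquad R:(-a,ar-b),\qquad S:(-a,b-ar).
\end{equation}
These are the actions studied in~\cite{CP}: the invariant K\"ahler form used there is cohomologous to ours, hence equivariantly isotopic to it. Up to scale and conjugacy they are all the Hamiltonian cyclic actions~\cite{LM,CK}, although the proof does not use this.

\subsection{The main theorem}
Let $M=W_r$, let $\Gamma=\Z_n(a,b;r)$ be an effective action with $n\geq2$, and let $G=\Symp^\Gamma(M,\om)$. A superscript $\Gamma$ denotes a centralizer or a fixed set. For $0\leq s<\Lambda$, we say that $\Gamma$ \emph{extends to} $T_s$ if $\Gamma\subset\psi T_s\psi^{-1}$ for some symplectomorphism $\psi:W_s\to M$. When $\gcd(a,n)=1$, a change of generator makes $a=1$.

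\begin{thm}\label{thm:main}
Let $0\leq r<\Lambda$.
\begin{enumerate}
\item If $\gcd(a,n)>1$ or $\Lambda\leq2$, then $\Gamma$ extends only to $T_r$, and the inclusion $\Iso_r^\Gamma\hookrightarrow G$ is a homotopy equivalence.
\end{enumerate}
Now let $a=1$ and $n\geq\Lambda>2$, and let $r'\in[0,n]$ be the distance from $2b-r$ to $2n\Z$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $r'=r$ or $r'\geq\Lambda$, then $\Gamma$ extends only to $T_r$, and the inclusion $T_r\hookrightarrow G$ is a homotopy equivalence.
\item Otherwise $\Gamma$ extends to $T_r$, to $T_{r'}$, and to no other $T_s$. The corresponding tori $T,T'\subset G$ can be chosen to meet in a circle $\Sc\supset\Gamma$, in such a way that the homomorphism $T*_{\Sc}T'\to G$ from the pushout of topological groups is a weak equivalence. Moreover,
\[
BG\simeq\CP^\infty\times(\CP^\infty\vee\CP^\infty),\qquad G\simeq\Omega S^3\times S^1\times S^1\times S^1.
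\]
\end{enumerate}
\end{thm}

Section~\ref{sec:summary} lists the groups $\Iso_r^\Gamma$ and compares the theorem with the tables of~\cite{CP}, which need two small corrections when $r=0$. Since $G$ is a metrizable Fr\'echet manifold, it has the homotopy type of a CW complex~\cite{Palais}, so it is enough to prove weak equivalences.

\subsection{Sections and almost complex structures}
Like~\cite{CP}, we follow Gromov~\cite{Gromov}, Abreu~\cite{Abreu} and Abreu--McDuff~\cite{AM} in letting $G$ act on a contractible space of almost complex structures. In Section~\ref{sec:toric}, a congruence for the degree of a line bundle bounds the number of toric extensions. Invariant rulings and the weights of their sections were used earlier by Chen~\cite{Chen}.

In Section~\ref{sec:homog} we prove one homogeneity statement, valid for sections of positive, zero or negative square. It is a version in families of the result of Chiang and Kessler~\cite{CK} that an invariant sphere yields a toric extension. The passage from symplectomorphisms to spaces of forms is the method of Kronheimer and McDuff, see~\cite{McDuff}. Our contraction of the space of forms is a variant of the inflation of Lalonde and McDuff~\cite{LM}. Its closest predecessors are the versions for families of Hind--Ivrii~\cite[\S7]{HI} and Coffey~\cite{Coffey}. The case of one toric extension then follows in Section~\ref{sec:one}.

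Section~\ref{sec:two} treats two extensions. We use the double mapping cylinder introduced by Anjos and Granja~\cite{AG} for the full symplectomorphism group. They noted that an invariant tubular neighborhood of the closed stratum would give a direct proof of their theorem. Abreu, Granja and Kitchloo~\cite{AGK} later obtained such decompositions through deformation theory. The new point here is to pass instead to a plane bundle over the space of almost complex structures, built from a pencil of invariant sections. This bundle is the union of two $G$-invariant \emph{open} sets, and these sets and their intersection are all homogeneous up to homotopy.

\section{Invariant sections and toric extensions}\label{sec:toric}

\subsection{$J$-holomorphic sections}
Until Proposition~\ref{prop:strata}, $r$ may have either sign. Let $\J$ be the space of $\om$-tame almost complex structures on $M$. For any symplectic form and any compatible structure $I_0$, the \emph{Cayley transform} $I\mapsto(I+I_0)^{-1}(I-I_0)$ identifies the tame structures with the convex set of $I_0$-antilinear endomorphisms of operator norm less than $1$, see~\cite[\S2.5]{MS}. Taking $I_0=J_r$ shows that $\J^\Gamma$ is contractible.

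Besides positivity of intersections and Gromov compactness, we use two standard facts, valid for every $J\in\J$.
\begin{enumerate}
\item[(J1)] The $J$-spheres in class $F$ are the fibers of a smooth $\CP^1$-bundle $M\to S^2$, which depends continuously on $J$. See~\cite{AM,McDuff,LZ}.
\item[(J2)] Let $m\geq-1$ and $m\equiv r\pmod 2$. Any $m+1$ points lie on a stable $J$-sphere whose class has square $m$ and meets $F$ once. Indeed, the corresponding Gromov--Witten invariant is $1$. See~\cite{McDuff90,Wendl}.
\end{enumerate}

A \emph{$J$-section} is a $J$-sphere $C$ with $C\cdot F=1$. It is embedded and meets each $J$-fiber once, transversally. The classes of two sections differ by a multiple of $F$, so
\begin{equation}\label{eq:numerics}
C\cdot C'=\tfrac12\big(C^2+C'^2\big),\qquad 0<\om(C)=\tfrac12\big(\Lambda+C^2\big),\qquad C^2\equiv r\pmod 2.
\end{equation}
By (J1) and positivity of intersections, a stable sphere whose class has square $m$ and meets $F$ once consists of a section of square $m-2k$ and $k\geq0$ fibers, counted with multiplicity. Gromov compactness therefore takes the following form.
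\begin{enumerate}
\item[(J3)] If $J_i\to J$ and the $C_i$ are $J_i$-sections of square $m$, then a subsequence converges to the union of a $J$-section of square $m-2k$ and $k$ fibers. If $k=0$, the convergence is smooth.
\end{enumerate}

For $J\in\J^\Gamma$, each fixed point of $\Gamma$ has a horizontal weight, normal to the $J$-fiber, and a vertical weight, tangent to it. Since $\J^\Gamma$ is connected, \emph{these weights do not depend on $J$}. In particular~\eqref{eq:weights} holds for every $J\in\J^\Gamma$.

\subsection{Existence and squares of invariant sections}

\begin{lemma}\label{lem:points}
Let $J\in\J^\Gamma$, and let $Y$ be an invariant set of $m+1$ points in distinct $J$-fibers, with $m\equiv r\pmod2$. For some $k\geq0$ there is an invariant $J$-section of square $m-2k$ which misses at most $k$ points of $Y$.
\end{lemma}

\begin{proof}
By (J2), $Y$ lies on the union of $k$ fibers and a section $C$ of square $m-2k$. So $C$ misses at most $k$ points of $Y$, and so does $\gamma C$ for each $\gamma\in\Gamma$. These two curves have at least $m+1-2k>C\cdot\gamma C$ common points. Hence they coincide.
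\end{proof}

Taking $Y=\emptyset$ or $Y=\{P\}$, we see that every $J\in\J^\Gamma$ has an invariant section of square at most $0$. By~\eqref{eq:numerics}, two distinct sections of square at most $0$ both have square $0$. Thus $\J^\Gamma$ is the disjoint union of the strata
\[
U_s=\{J\in\J^\Gamma\mid\text{some $J$-section has square }-s\},\qquad 0\leq s<\Lambda,\quad s\equiv r \pmod 2.
\]
If $\Gamma\subset\psi T_s\psi^{-1}$, then $\psi_*J_s\in U_s$.

\begin{lemma}\label{lem:bundles}
Let $H=\Z_n$ or $S^1$ act on $\CP^1$ by $z\mapsto h^\alpha z$. An equivariant complex line bundle of degree $s$ with weight $\beta$ at $0$ is isomorphic to $\mathcal{O}(s)$ with the action $(h^\alpha z,h^\beta w)$. In particular, its weight at $\infty$ is $\beta-\alpha s$.
\end{lemma}

\begin{proof}
An invariant connection defines an invariant holomorphic structure, which is that of $\mathcal{O}(s)$. Two holomorphic lifts of the action differ by a character.
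\end{proof}

\begin{lemma}\label{lem:congruence}
Let $a=1$, $n\geq3$ and $J\in\J^\Gamma$. There are two invariant $J$-fibers, $F_0(J)\ni P,Q$ and $F_\infty(J)\ni R,S$, and $\Gamma$ permutes the other fibers freely. Every invariant $J$-section $C$ satisfies
\[
C^2\equiv\pm b\pm(r-b)\pmod{2n},
\]
where the first sign is $+$ exactly when $P\in C$, and the second exactly when $S\in C$.
\end{lemma}

\begin{proof}
By~\eqref{eq:weights}, $\Gamma$ acts on the base of the $J$-fibration as a rotation group of order $n$, whose poles are distinguished by their weights $1\not\equiv-1$. This gives the first claim. The equivariant line bundle $\mathcal{O}(Z)$ on $M$ has weight $b$ at $P$, weight $b-r$ at $S$, and weight $0$ at all other fixed points. Its degree on $C$ is $C\cdot Z=(C^2+r)/2$. By Lemma~\ref{lem:bundles}, this degree is congruent modulo $n$ to the weight at $C\cap F_0(J)$ minus the weight at $C\cap F_\infty(J)$. Doubling and subtracting $r$ gives the formula.
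\end{proof}

\begin{prop}\label{prop:strata}
In cases \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} we have $\J^\Gamma=U_r$. In case \textup{(3)} we have $\J^\Gamma=U_r\cup U_{r'}$. Hence there are no toric extensions other than those listed.
\end{prop}

\begin{proof}
If $\gcd(a,n)>1$, some nontrivial element of $\Gamma$ acts by $(z,w)\mapsto(z,vw)$. Its fixed set $Z\cup D$ is $J$-holomorphic for every invariant $J$, so $J\in U_r$. If $\Lambda\leq2$, then $r$ is the only integer of its parity in $[0,\Lambda)$. In cases (2) and (3), suppose that $U_s\neq\emptyset$. Lemma~\ref{lem:congruence} gives $s\equiv\pm r$ or $s\equiv\pm r'\pmod{2n}$. Since $s$, $r$ and $r'$ lie in $[0,n]$, we get $s=r$ or $s=r'$, and the latter requires $r'<\Lambda$.
\end{proof}

\section{Homogeneity property of spaces of sections}\label{sec:homog}

Let $H$ be $\Z_n$ or $S^1$, acting on $M$ through $T_r$. Fix $s\equiv r\pmod2$ with $|s|<\Lambda$, and let $H$ act on $W_s$ by $(h^\alpha z,h^\beta w)$. An invariant section has \emph{type} $(\alpha,\beta;s)$ if it has square $s$ and contains a fixed point with tangent weight $\alpha$ and normal weight $\beta$. Let $\Mm=\Mm^H(\alpha,\beta;s)$ be the space of pairs $(J,C)$, where $J\in\J^H$ and $C$ is an invariant $J$-section of this type. Let $\Ii$ be the space of equivariant symplectomorphisms $W_s\to M$ that preserve the fiber class.

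\begin{prop}\label{prop:homog}
The map $\Ii/K_s^H\to\Mm$ given by $\psi\mapsto(\psi_*J_s,\psi(Z))$ is a weak equivalence. In particular, every path component of $\Mm$ meets its image.
\end{prop}

The main step is a lemma about the model $W_s$. Let $\Qq$ be the space of $H$-invariant pairs $(\eta,I)$ on $W_s$, where $\eta$ is a symplectic form cohomologous to $\om$, and $I$ is an $\eta$-tame almost complex structure which agrees with $J_s$ on the vertical bundle $V=\ker d\pi$ and on $TZ$.

\begin{lemma}\label{lem:forms}
The space $\Qq$ is weakly contractible.
\end{lemma}

\begin{proof}
It contains $(\om,J_s)$. Consider a compact family of pairs $(\eta,I)$. At points of $Z$ we have $I=J_s$, so all the forms $\eta$ tame $J_s$ on some invariant open neighborhood $N$ of $Z$. In particular they induce the complex orientation.

Let $\om_t$ be the pullback of $\om$ by $w\mapsto tw$. It is an invariant K\"ahler form cohomologous to $\om$. As $t\to\infty$, these maps converge smoothly on $W_s\setminus N$ to the projection onto $D$, so
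\[
\om_t\longrightarrow\tfrac12(\Lambda-s)\,\pi^*\sigma\quad\text{uniformly on }W_s\setminus N.
\]
Each $\eta$ is positive on $V$, which means that $\eta\wedge\pi^*\sigma>0$. We can therefore fix $t$ so that $\eta\wedge\om_t>0$ outside $N$ for the whole family. The forms
\[
\eta_\tau=(1-\tau)\eta+\tau\om_t,\qquad 0\leq\tau\leq1,
\]
are then symplectic: they tame $J_s$ on $N$, and $\eta_\tau\wedge\eta_\tau>0$ outside $N$. They are also positive on $V$.

It remains to carry $I$ along. Let $\rho$ be any of the forms $\eta_\tau$. Let $I_\rho$ be the $\rho$-compatible structure which equals $J_s$ on $V$ and is lifted from $\CP^1$ on the $\rho$-orthogonal complement of $V$. Let $c_\rho$ be the Cayley transform based at $I_\rho$. A tame structure agrees with $J_s$ on $V$ exactly when its transform vanishes on $V$. Fix an invariant function $\chi:W_s\to[0,1]$, supported in $N$ and equal to $1$ on $Z$, and define $\hat I_\rho$ by $c_\rho(\hat I_\rho)=\chi\,c_\rho(J_s)$. Linear interpolation of Cayley transforms moves $(\eta,I)$ to $(\eta,\hat I_\eta)$ inside $\Qq$. The paths $(\eta_\tau,\hat I_{\eta_\tau})$ then contract the family to a point.
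\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homog}]
Let $\Pp$ be the space of pairs $(J,\phi)$, where $J\in\J^H$ and $\phi:W_s\to M$ is an equivariant diffeomorphism that preserves the fiber class and is $J$-holomorphic on $Z$ and on each fiber. We embed $\Ii$ in $\Pp$ by $\psi\mapsto(\psi_*J_s,\psi)$.

\emph{Step 1: the inclusion $\Ii\subset\Pp$ is a weak equivalence.} By~\eqref{eq:numerics}, $\phi^*\om$ is cohomologous to $\om$. So $(J,\phi)\mapsto(\phi^*\om,\phi^*J)$ maps $\Pp$ to $\Qq$, and its fiber over $(\om,J_s)$ is $\Ii$. This map is locally trivial. Indeed, for $\eta$ near $\eta_0$, Moser's method, with primitives chosen by an invariant metric, gives equivariant diffeomorphisms $m_\eta$ that depend continuously on $\eta$ and satisfy $m_\eta^*\eta_0=\eta$. Composition with $m_\eta$ identifies the fibers. Now apply Lemma~\ref{lem:forms}.

\emph{Step 2: the map $\Pp\to\Mm$, $(J,\phi)\mapsto(J,\phi(Z))$, is a principal bundle.} Let $(J,C)\in\Mm$. By (J1), $M\setminus C$ is a bundle of complex affine lines over $C$, so averaging gives an invariant smooth section disjoint from $C$. A Riemann sphere with two marked points is canonically the compactification of its tangent line at the first point. Thus $M$ is identified, equivariantly and holomorphically on fibers, with the compactified normal bundle of $C$. Uniformizing $C$ and applying Lemma~\ref{lem:bundles} gives a point $(J,\phi)$ over $(J,C)$. The smooth section, the uniformization and the bundle isomorphism can all be chosen continuously for nearby pairs, so the map has local sections. Two choices of $\phi$ differ by a unique element of $\Dd^H$, where $\Dd$ is the group of diffeomorphisms of $W_s$ that map $Z$ holomorphically to itself and fibers holomorphically to fibers.

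\emph{Step 3: $\Dd^H$ deformation retracts onto $K_s^H$.} The group $\Dd$ consists of the smooth fiberwise affine automorphisms of $W_s\setminus Z=\mathcal{O}(-s)$ that cover M\"obius transformations. First scale the translation part to zero. A fiberwise linear element is uniquely a product $e^fk$, where $k$ is holomorphic and $f:\CP^1\to\C$ has mean zero. Scale $f$ to zero. What remains is the complexification of $K_s$, which retracts onto $K_s$ by polar decomposition. All three retractions commute with conjugation by $T_s$, so they restrict to $\Dd^H$.

The inclusion $\Ii\subset\Pp$ is thus a map of principal bundles which is a weak equivalence on total spaces and on structure groups. Hence it induces a weak equivalence $\Ii/K_s^H\to\Mm$ of the bases.
\end{proof}

Every invariant section has some type. So the proposition also shows that $\Gamma$ extends to $T_s$ whenever $U_s\neq\emptyset$.

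\section{Centralizers of actions with one toric extension}\label{sec:one}

\begin{prop}\label{prop:one}
If $\J^\Gamma=U_r$, that is, if $\Gamma$ extends only to $T_r$, then $\Iso_r^\Gamma\hookrightarrow G$ is a weak equivalence.
\end{prop}

\begin{proof}
Suppose that $r>0$. Each $J\in\J^\Gamma$ has exactly one section of square $-r$, and none of smaller square. This section is invariant, and it depends continuously on $J$ by (J3). Since $\J^\Gamma$ is connected, it has the type $(a,-b;-r)$ of $D$. So $\Mm^\Gamma(a,-b;-r)\cong\J^\Gamma$ is contractible. By Proposition~\ref{prop:homog} and the identification $W_{-r}\cong W_r$, the quotient $G/K_r^\Gamma$ is weakly contractible.

Suppose that $r=0$. Let $G_h\subset G$ be the subgroup preserving $F$, and put $L=(\SO(3)\times\SO(3))^\Gamma$. There are no negative sections. By (J2) and (J3), each point therefore lies on exactly one $J$-section of square $0$, which varies continuously with the point and with $J$. Such a section is invariant exactly when it meets the $J$-fiber through $P$ at a fixed point. The invariant ones thus form a bundle over $\J^\Gamma$, whose fiber is a sphere if $b\equiv0$ and two points otherwise. The space $\Mm=\Mm^\Gamma(a,b;0)$ is a union of components of this bundle, so it is weakly equivalent to its fiber over $J_0$. That fiber consists of the spheres $\CP^1\times\{y\}$ with $y$ a fixed point of weight $b$, and these form the orbit $L/K_0^\Gamma$ of $Z$. In
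\[
L/K_0^\Gamma\longrightarrow G_h/K_0^\Gamma\longrightarrow\Mm,
\]
the composite is therefore a weak equivalence, and so is the second map by Proposition~\ref{prop:homog}. Hence $L\hookrightarrow G_h$ is a weak equivalence.

Finally, suppose that there is some $g\in G\setminus G_h$. Then $\Lambda=2$, the subgroup $G_h$ has index two, and $g(Z)$ is an invariant $g_*J_0$-fiber. Comparing its tangent weights with~\eqref{eq:weights} gives $a\equiv\pm b$. So the isometry $(z,w)\mapsto(w^{\pm1},z^{\pm1})$ is equivariant, and it lies in the other coset of $G_h$.
\end{proof}

If $a=1$ and $n\geq3$, then $K_s^\Gamma=T_s$ for all $s$, because the centralizer in $\SO(3)$ of a rotation of order $n$ is a circle. Propositions~\ref{prop:strata} and~\ref{prop:one} therefore prove part (1) of Theorem~\ref{thm:main}, and part (2) whenever $\Iso_r^\Gamma=T_r$. This equality holds for all $r>0$, and for $r=0$ when $2b\not\equiv0\pmod n$.

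\begin{remark}\label{rmk:rzero}
When $r=0$ and $2b\equiv0\pmod n$, the torus in part (2) of Theorem~\ref{thm:main} must be replaced by the larger group $\Iso_0^\Gamma$, and part (2) is asserted only with this replacement. That group is $S^1\times\SO(3)$ if $b\equiv0$, and $S^1\times\mathrm{O}(2)$ otherwise. These actions lie outside the families of~\cite{CP}.
\end{remark}

\section{Centralizers of actions with two toric extensions}\label{sec:two}

\subsection{The second torus}
Let $p,q\geq1$ be integers with $p+q<\Lambda$, and let $\Sc=S^1(1,p;p-q)$. For $c\in\C$, let $Z_c\subset W_{p-q}$ be the $\Sc$-invariant holomorphic section $w=cz^p$, and put
\[
\xi_c=(J_{p-q},Z_c).
\]
Thus $Z_0=Z$. For $c\neq0$, the section $Z_c$ has a zero of order $p$ at $P$ and a pole of order $q$ at $R$. So $Z_c\cdot Z=p$, and $Z_c$ has type $(1,p;p+q)$. Proposition~\ref{prop:homog} with $H=S^1$ gives the following.

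\begin{lemma}\label{lem:psi}
There is a symplectomorphism $\psi:W_{p+q}\to W_{p-q}$ carrying the action $S^1(1,p;p+q)$ to $\Sc$, and a path in $\Mm^{\Sc}(1,p;p+q)$ from $\xi_1$ to $\xi'=(\psi_*J_{p+q},\psi(Z))$.\qed
\end{lemma}

Now assume that we are in case (3) of Theorem~\ref{thm:main}. Choose the integer $b$ in its class modulo $n$ so that $|2b-r|=r'$, and put $p=|b|$ and $q=|r-b|$. Then $\{r,r'\}=\{p+q,|p-q|\}$. Since $r\neq r'$ and both are less than $\Lambda$,
\begin{equation}\label{eq:pq}
p,q\geq1,\qquad p+q<\Lambda\leq n.
\end{equation}
The action is conjugate to $\Z_n(1,p;p-q)$: by the identity if $b>r$, by $w\mapsto1/w$ if $b<0$, and by $\psi$ if $0<b<r$. From now on we therefore take
\[
M=W_{p-q},\qquad\Gamma=\Z_n(1,p;p-q),\qquad T=T_{p-q},\qquad T'=\psi T_{p+q}\psi^{-1}.
\]
Both tori contain $\Sc\supset\Gamma$, so both extensions exist. In fact $T\cap T'=\Sc$. Otherwise $T'$ would contain a map $(z,w)\mapsto(z,vw)$ with $v\neq1$. Its fixed spheres, of squares $\pm(p-q)$, would be holomorphic for $\psi_*J_{p+q}\in U_{p+q}$, which is impossible because the strata are disjoint.

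\subsection{A pencil of invariant sections}
By~\eqref{eq:pq}, the only fixed points of $\Gamma$ are $P,Q,R,S$. At each fixed point $y$, one of the generators $\zeta^{\pm1}$, where $\zeta=e^{2\pi i/n}$, acts horizontally by $\zeta$ and vertically by $\zeta^{e(y)}$, with
\[
e(P)=p,\qquad e(Q)=-p,\qquad e(R)=q,\qquad e(S)=-q.
\]
For $J\in\J^\Gamma$, let $\Ll(J)$ be the set of invariant $J$-sections of square at most $n$.

\begin{lemma}\label{lem:pencil}
\leavevmode
\begin{enumerate}
\item Each $C\in\Ll(J)$ contains one point $y_0\in\{P,Q\}$ and one point $y_\infty\in\{R,S\}$, and $C^2=e(y_0)+e(y_\infty)$.
\item Distinct members of $\Ll(J)$ can meet only at $P$, with intersection index $p$, and at $R$, with intersection index $q$.
\item Each point $x\notin F_0(J)\cup F_\infty(J)$ lies on exactly one member of $\Ll(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality holds modulo $2n$ by Lemma~\ref{lem:congruence}. Both sides lie in $(-n,n]$ by~\eqref{eq:numerics} and~\eqref{eq:pq}.

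(2) By (1) and~\eqref{eq:numerics}, $C\cdot C'$ is the sum of the $e(y)$ over the fixed points $y$ common to $C$ and $C'$. Near such a point, choose coordinates $(z,w)$ in which the action is linear and the $J$-fibers are the levels of $z$. The two sections are graphs, and the difference $f$ of the two functions satisfies $f(\zeta z)=\zeta^{e(y)}f(z)$. The intersection index at $y$ is the winding number of $f$, so it is congruent to $e(y)$ modulo $n$. It is positive and $e(y)<n$, so it is at least $e(y)$. The indices at all intersection points add up to $C\cdot C'$. Hence there are no other intersection points, and the index at $y$ equals $e(y)$. In particular $e(y)>0$.

(3) Apply Lemma~\ref{lem:points} to $Y=\Gamma x$ or $Y=\Gamma x\cup\{P\}$, whichever has the right parity. Here $m\leq n$, so the resulting section lies in $\Ll(J)$. Its square $m-2k$ exceeds $-n$, so $k<n$. The section therefore meets the orbit $\Gamma x$, and being invariant it contains $x$. Uniqueness follows from (2).
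\end{proof}

Let $\Ll$ be the set of pairs $(J,C)$ with $J\in\J^\Gamma$ and $C\in\Ll(J)$. We topologize it using the $C^\infty$ topology on $J$ and the Hausdorff metric on the compact sets $C\cup F_0(J)\cup F_\infty(J)$. Let $\Ll_Q$ and $\Ll_S$ be the subsets where $C$ contains $Q$ and $S$ respectively.

\begin{lemma}\label{lem:bundle}
The projection $\Ll\to\J^\Gamma$ is an $S^2$-bundle, and $\Ll_Q$ and $\Ll_S$ are the images of continuous sections. On each subset where $C^2$ is constant, the topology of $\Ll$ is the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Let $J_i\to J$ and $C_i\in\Ll(J_i)$. By (J3), a subsequence converges to an invariant curve made of a section $C\in\Ll(J)$ and $k$ fibers. By Lemma~\ref{lem:pencil}(1) we have $k\leq p+q<n$, so each of these fibers is $F_0(J)$ or $F_\infty(J)$. The subsequence thus converges to $(J,C)$ in $\Ll$. This shows that the projection is proper, and the case $k=0$ gives the last claim.

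Fix a point $x$, and restrict to the open set of $J$ for which $x\notin F_0(J)\cup F_\infty(J)$. By Lemma~\ref{lem:pencil}(3), intersecting with the $J$-fiber through $x$ is a continuous bijection from $\Ll$ to the $S^2$-bundle formed by these fibers. By properness it is a homeomorphism.

We claim that \emph{if $(J_i,C_i)\to(J,C)$ in $\Ll$ and points $x_i\in C_i$ tend to $Q$, then $Q\in C$.} Suppose not. Then $P\in C$, and the Gromov limit of a subsequence of the $C_i$ must include $F_0(J)$, since it contains $Q$. By Lemma~\ref{lem:pencil}(2), all but at most two members of $\Ll(J)$ pass through both $P$ and $R$. Choose such a member $C'\neq C$, and use local triviality to choose $C_i'\in\Ll(J_i)$ converging to it. This convergence is smooth, because $C'$ has the largest possible square. A small disc in $C'$ around $P$ has intersection number at least $p+1$ with the Gromov limit of the $C_i$, namely $p$ from $C$ and at least $1$ from $F_0(J)$. Its boundary misses that limit. So for large $i$, a nearby disc in $C_i'$ has intersection number at least $p+1$ with $C_i$. This contradicts Lemma~\ref{lem:pencil}(2) and proves the claim.

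Apply the claim with $J_i=J$ to the members through points $x_i\to Q$ chosen off the invariant fibers. It shows that some member of $\Ll(J)$ contains $Q$, and this member is unique by Lemma~\ref{lem:pencil}(2). With $x_i=Q$, the claim shows that $\Ll_Q$ is closed. Hence $\Ll_Q\to\J^\Gamma$ is a proper continuous bijection, so it is a homeomorphism. The same argument, with $R$ and $q$ in place of $P$ and $p$, applies to $\Ll_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(3)}
The group $G$ acts on $\Ll$. It preserves the set $\{P,Q\}$ of fixed points of horizontal weight $1$, and the set $\{P,R\}$ of fixed points lying on members of square $p+q$. So it fixes all four points. Let $U\subset\J^\Gamma$ be the open set over which $\Ll_Q$ and $\Ll_S$ are disjoint, and put
\[
X=\Ll\setminus\Ll_Q,\qquad A=\Ll\setminus(\Ll_Q\cup\Ll_S),\qquad B=X|_U.
\]
The space $X$ is an $\R^2$-bundle over $\J^\Gamma$, so it is weakly contractible. Its fiber over $J_{p-q}$ is $\{\xi_c\mid c\in\C\}$. The sets $A$ and $B$ are open and $G$-invariant. They cover $X$, because $\Ll_Q=\Ll_S$ outside $U$. We show that the orbit maps of $\xi'$, $\xi_0$ and $\xi_1$ are weak equivalences
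\begin{equation}\label{eq:orbits}
G/T'\to A,\qquad G/T\to B,\qquad G/\Sc\to A\cap B.
\end{equation}
Recall that $K_s^\Gamma=T_s$, since $n\geq3$.

By Lemma~\ref{lem:pencil}(1), $A=\Mm^\Gamma(1,p;p+q)$. So the first map is a weak equivalence by Proposition~\ref{prop:homog}.

Next, $\Ll_S|_U$ consists of the members through $P$ and $S$, and we claim that it equals $\Mm^\Gamma(1,p;p-q)$. Indeed, the only other members of square $p-q$ are those through $Q$ and $R$ when $p=q$. In that case $0<2p<n$, so the weights $(1,-p)$ at $Q$ and $(-1,-p)$ at $R$ both differ from $(1,p)$. Proposition~\ref{prop:homog} now shows that $G/T\to\Ll_S|_U\cong U$ is a weak equivalence. Since $\Ll_S|_U$ is a section of the $\R^2$-bundle $B\to U$, the second map is a weak equivalence.

Finally, $A\cap B\to U$ is a bundle of twice punctured spheres, with fiber $\{\xi_c\mid c\in\C^*\}$ over $J_{p-q}$. The torus $T$ acts on this fiber by $c\mapsto vu^{-p}c$, with kernel $\Sc$. So the third map is a map of bundles over the weak equivalence $G/T\to U$, and on fibers it is the inclusion $S^1\subset\C^*$. It is therefore a weak equivalence.

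The path $\xi_c$, $0\leq c\leq1$, joins $\xi_0$ to $\xi_1$ in $B$. The path of Lemma~\ref{lem:psi} joins $\xi_1$ to $\xi'$ in $A$. Both consist of points fixed by $\Sc$. Concatenate them, pausing at $\xi_1$, and translate by $G$. This gives a map
\[
E=\hocolim\big(G/T\leftarrow G/\Sc\to G/T'\big)\longrightarrow X
\]
from the double mapping cylinder. By~\eqref{eq:orbits}, it sends two overlapping open halves of $E$ and their intersection by weak equivalences to $B$, $A$ and $A\cap B$. Such a map is a weak equivalence~\cite[\S10.7]{May}. Thus the $G$-space $E$ is weakly contractible, and its Borel construction shows that the canonical map
\begin{equation}\label{eq:BG}
\hocolim\big(BT\leftarrow B\Sc\to BT'\big)\longrightarrow BG
\end{equation}
is a weak equivalence.

The circle $\Sc$ is a direct factor of each torus, so the left side of~\eqref{eq:BG} is homotopy equivalent to $\CP^\infty\times(\CP^\infty\vee\CP^\infty)$. The inclusion $\CP^\infty\vee\CP^\infty\to\CP^\infty\times\CP^\infty$ has homotopy fiber the join $S^1*S^1=S^3$, and it has a section after looping. Hence
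\[
G\simeq\Omega BG\simeq\Omega S^3\times S^1\times S^1\times S^1.
\]

To restate~\eqref{eq:BG} in terms of groups, we use a general theorem on amalgams~\cite[\S3]{AG}. If $H_0\to H_1$ and $H_0\to H_2$ are monomorphisms of compact Lie groups that are injective on homology with coefficients in every field, then $\hocolim(BH_1\leftarrow BH_0\to BH_2)\to B(H_1*_{H_0}H_2)$ is a weak equivalence. Inclusions of direct factors satisfy the hypothesis. So $B(T*_\Sc T')\to BG$ is a weak equivalence, and hence so is $T*_\Sc T'\to G$.\qed

\section{Summary of results}\label{sec:summary}

The groups $\Iso_r^\Gamma$ are easily listed. Let $E_c$ be the centralizer in $\SO(3)$ of the rotation through $2\pi c/n$. It is $\SO(3)$ if $c\equiv0$, it is $\mathrm{O}(2)$ if $2c\equiv0\not\equiv c$, and it is $S^1$ otherwise. Here congruences are modulo $n$. For $r>0$, the group $\Gamma$ is central in $K_r$ when $a\equiv0$. In the other cases $K_r^\Gamma$ contains $T_r$ and projects into $E_a$, and the involution $(z,w)\mapsto(1/z,w/z^r)$ commutes with $\Gamma$ exactly when $2a\equiv ra\equiv0$. This gives the following table for the actions of Theorem~\ref{thm:main}.

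\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
Action $\Z_n(a,b;r)$ & Extensions & Homotopy type of $G$\\
\hline\hline
$r>0$ even, $a\equiv0$ & 1 & $S^1\times\SO(3)$\\
$r$ odd, $a\equiv0$ & 1 & $\mathrm{U}(2)$\\
$r>0$ even, $2a\equiv0\not\equiv a$ & 1 & $T_r\rtimes\Z_2$\\
$r>0$, rest of cases (1) and (2) & 1 & $T_r$\\
\hline
$r=0$, $\Lambda=2$, $a\equiv\pm b$ & 1 & $(E_a\times E_b)\rtimes\Z_2$\\
$r=0$, rest of cases (1) and (2) & 1 & $E_a\times E_b$\\
\hline
case (3) & 2 & $\Omega S^3\times S^1\times S^1\times S^1$\\
\hline
\end{tabular}
\end{center}

\subsection{Comparison with the earlier tables}
In the terminology of~\cite{CP}, the types H0, OH0 and Z0--Z3 fall under case (1). The types H1, H3, OH1 and OH3 fall under case (2) with $r>0$, or under case (1) if $\Lambda\leq2$. The types H2 and OH2 fall under case (3). So all the families of~\cite{CP} are covered. The answers agree except on two points, both with $r=0$.

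First, when $n>2$ and $a\equiv0$ or $b\equiv0$, the table of~\cite{CP} has an extra factor $\Z_2$ exchanging the two fixed spheres. These spheres have opposite normal weights, which are distinct modulo $n$, so no element of $G$ exchanges them. The correct answer is $S^1\times\SO(3)$.

Second, the exceptional pairs $(1,1)$, $(1,n-1)$ and $(n-1,1)$ of type Z1 must be read up to a change of generator, that is, as the condition $a\equiv\pm b$. For instance, $\Z_5(2,3;0)$ and $\Z_5(1,4;0)$ are the same subgroup.

\subsection{Remaining cases}
Theorem~\ref{thm:main} and Remark~\ref{rmk:rzero} include all the actions with $n\geq2\lambda$ that were left open in~\cite{CP}: the exceptions with $n=2r$ or $n=2r+2$, those with $2b-r\in\{0,n\}$, and those with $r=0$. When $\gcd(a,n)=1$ and $n<\Lambda$, Propositions~\ref{prop:homog} and~\ref{prop:one} still hold, but we do not determine $G$ if there is more than one toric extension.

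\begin{remark}
The overview in~\cite[\S2.2]{CP} contains two conditional statements, which are then applied to the families above. The first, for one toric extension, is Proposition~\ref{prop:one}, now without a homogeneity hypothesis. The second, for two extensions through a common circle, is applied there only when $n\geq2\lambda$, and some such restriction is necessary. For $1<\lambda\leq2$, the action $\Z_2(1,1;0)$ has exactly two extensions, which share a circle by Lemma~\ref{lem:psi}, and Proposition~\ref{prop:homog} implies that its strata are homogeneous. Yet its centralizer permutes the four isolated fixed points transitively, so it is disconnected.
\end{remark}

\begin{thebibliography}{AGK09}

\bibitem[Abr98]{Abreu} M. Abreu, \emph{Topology of symplectomorphism groups of $S^2\times S^2$}, Invent. Math. \textbf{131} (1998), 1--23.

\bibitem[AGK09]{AGK} M. Abreu, G. Granja and N. Kitchloo, \emph{Compatible complex structures on symplectic rational ruled surfaces}, Duke Math. J. \textbf{148} (2009), 539--600.

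\bibitem[AM00]{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. \textbf{13} (2000), 971--1009.

\bibitem[AG04]{AG} S. Anjos and G. Granja, \emph{Homotopy decomposition of a group of symplectomorphisms of $S^2\times S^2$}, Topology \textbf{43} (2004), 599--618.

\bibitem[CP22]{CPcircle} P. Chakravarthy and M. Pinsonnault, \emph{Centralizers of Hamiltonian circle actions on rational ruled surfaces}, arXiv:2202.08255.

\bibitem[CP23]{CP} P. Chakravarthy and M. Pinsonnault, \emph{Centralizers of Hamiltonian finite cyclic group actions on rational ruled surfaces}, arXiv preprint, 2023.

\bibitem[Che15]{Chen} W. Chen, \emph{$G$-minimality and invariant negative spheres in $G$-Hirzebruch surfaces}, J. Topol. \textbf{8} (2015); arXiv:1312.0848.

\bibitem[CK19]{CK} R. Chiang and L. Kessler, \emph{Cyclic actions on rational ruled symplectic four-manifolds}, Transform. Groups \textbf{24} (2019); arXiv:1903.11475.

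\bibitem[Cof05]{Coffey} J. Coffey, \emph{Symplectomorphism groups and isotropic skeletons}, Geom. Topol. \textbf{9} (2005), 935--970.

\bibitem[Gro85]{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HI10]{HI} R. Hind and A. Ivrii, \emph{Ruled 4-manifolds and isotopies of symplectic surfaces}, Math. Z. \textbf{265} (2010); arXiv:math/0510108.

\bibitem[LM96]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. \textbf{3} (1996), 769--778.

\bibitem[LZ15]{LZ} T.-J. Li and W. Zhang, \emph{Almost K\"ahler forms on rational 4-manifolds}, Amer. J. Math. \textbf{137} (2015); arXiv:1210.2377.

\bibitem[May99]{May} J. P. May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

\bibitem[McD90]{McDuff90} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

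\bibitem[McD01]{McDuff} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, Essays on geometry and related topics, Monogr. Enseign. Math. 38, 2001; arXiv:math/0010274.

\bibitem[MS17]{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.

\bibitem[Pal66]{Palais} R. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem[Wen18]{Wendl} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}

\end{document}
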